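# The sharp Bollobás inequality for $d$-tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Bollobás system of $d$-tuples of sets, on an arbitrary ground set, in which every member has total size at most $s$. We prove that the sum of the reciprocal multinomial coefficients of its members is at most the central coefficient of the Gaussian polynomial $\binom{s+d-1}{d-1}_z$. This is best possible for all $s$ and $d$. We also solve the extremal problem for arbitrary weights when all members have the same size. For tuples of subspaces we obtain the correct order of magnitude, and the exact maximum for triples when $s$ is even.

## 1. Introduction

A *$d$-tuple* is a sequence $A=(A^1,\dots,A^d)$ of pairwise disjoint finite sets. Its *type* is $a=(|A^1|,\dots,|A^d|)$ and its *size* is $|a|=a_1+\dots+a_d$. Write $A\to B$ if $A^p\cap B^q\ne\emptyset$ for some $p<q$. A family $\mathcal F=\{A_1,\dots,A_m\}$ is a *Bollobás system* if $A_i\to A_j$ for all $i\ne j$.

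Let $a_i=(a_{i1},\dots,a_{id})$ and $s_i$ be the type and size of $A_i$. The *weight* of $\mathcal F$ is
$$w(\mathcal F)=\sum_{i=1}^m\binom{s_i}{a_i}^{-1},\qquad\text{where }\binom{|a|}{a}=\frac{|a|!}{a_1!\cdots a_d!}.$$
A multinomial coefficient with a negative entry is $0$.

The same definitions apply to tuples of subspaces whose sum is direct, with dimensions in place of cardinalities and nonzero intersections in place of nonempty ones.

### Previous results

For $d=2$, Bollobás [2] proved that $w(\mathcal F)\le1$. Hegedüs and Frankl [5] conjectured the same bound for all $d$. This is false, and the following is known for systems on the ground set $[n]$.

* Yue [11] proved $w(\mathcal F)\le (n+3)/2$ for $d=3$, and in general
$$w(\mathcal F)\le\frac1{d-1}\binom{n+d-2}{d-2}+O(n^{d-3}).\tag{1}$$
Whether (1) is tight for $d\ge4$ was left open. The proof also works when $n$ only bounds the sizes of the members.
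* Fang, Wang and Feng [4] showed, by counting permutations, that the maximum weight equals the maximum number of members of a Bollobás system on $[n]$ with $A_i^1<\dots<A_i^d$ for all $i$. For $d=3$ they evaluated this number as $\lfloor n/2\rfloor+1$.
* As reported in [11], Tian and Wu gave a construction from Young's lattice and conjectured that it is optimal. I know their work only through that report.

For subspaces, Huang and Wang [6] recently proved $w(\mathcal F)\le 1$ for $d=2$, extending results of Lovász [7] and of Scott and Wilmer [8]. For general $d$, Wu, Li, Lu and Feng [10] proved over $\mathbb R$ that
$$\sum_i\binom{s_i+d-1}{d-1}^{-1}\binom{s_i}{a_i}^{-1}\le1,\tag{2}$$
even if $A_i\to A_j$ is assumed only for $i<j$.

### New results

Let $G(s,d)$ be the coefficient of $z^{\lfloor s(d-1)/2\rfloor}$ in
$$\binom{s+d-1}{d-1}_z=\prod_{j=1}^{d-1}\frac{1-z^{s+j}}{1-z^j}.$$

**Theorem 1.** *Let $d\ge2$ and $s\ge0$. Let $\mathcal F$ be a Bollobás system of $d$-tuples of sets, on any ground set, whose members have size at most $s$. Then*
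$$w(\mathcal F)\le G(s,d).$$
*Equality is attained by a system on the ground set $[s]$.*

Since $G(s,2)=1$, the case $d=2$ is Bollobás's theorem. As in that theorem, the ground set plays no role.

In particular, the exact form of (1) is $w(\mathcal F)\le G(n,d)$. This special case can also be obtained by combining the reduction in [4] with Stanley's theorem, stated below. The main content of Theorem 1 is that enlarging the ground set gains nothing. The permutation argument does not give this, because it relies on the increasing members of a system having distinct, incomparable types. On larger ground sets that fails: the tuples $(\{1\},\{2,5\},\{6\})$ and $(\{2\},\{3,4\},\{5\})$ form a Bollobás system, and they are increasing and of the same type.

For fixed $d\ge3$ we show in Section 2 that
$$G(s,d)=(\gamma_d+o(1))\frac{s^{d-2}}{(d-1)!},\qquad \gamma_d=\Pr\left(|\xi_1+\dots+\xi_{d-2}|\le\tfrac12\right),\tag{3}$$
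where the $\xi_j$ are independent and uniform on $[-\frac12,\frac12]$. Here $\gamma_4=3/4$, $\gamma_5=2/3$ and $\gamma_d\to0$. The bound (1) has $1$ in place of $\gamma_d$, so it is not asymptotically tight for any $d\ge4$.

Theorem 1 follows from a structural result. Let $T(s,d)$ be the set of types of size $s$, ordered by
$$b'\preceq b\iff b'_1+\dots+b'_k\le b_1+\dots+b_k\quad\text{for all }k.$$
For a type $a$ with $|a|\le s$ and for $b\in T(s,d)$, put
$$\rho(a,b)=\binom{s-|a|}{b-a}\Big/\binom sb,\qquad \beta(a,b)=\rho(a,b)\prod_{k<d,\ b_k>0}\frac{a_k}{b_k}.$$
If $|a|=s$, then $\beta(a,b)$ is $\binom sa^{-1}$ for $b=a$ and $0$ otherwise.

**Theorem 2.** *Let $\mathcal F$ be as in Theorem 1, and put $\beta(b)=\sum_i\beta(a_i,b)$. There is a random antichain $\mathcal R$ of $T(s,d)$ such that $\Pr(b\in\mathcal R)=\beta(b)$ for every $b\in T(s,d)$.*

Thus $\beta$ sums to at most $1$ on every chain. For example, the Hegedüs–Frankl inequality $w(\mathcal F)\le1$ does hold when the types of the members lie in one chain of $T(s,d)$.

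**Corollary 3.** *For any $\lambda:T(s,d)\to\mathbb R_{\ge0}$, the maximum of $\sum_i\lambda(a_i)$ over all Bollobás systems of $d$-tuples of sets with all sizes equal to $s$ is*
$$\max\Big\{\sum_{b\in R}\lambda(b)\binom sb: R\text{ an antichain of }T(s,d)\Big\}.$$
*Moreover, the maximum number of members of a Bollobás system with all sizes at most $s$ is the largest coefficient of $(1+z+\dots+z^{d-1})^s$.*

For Bollobás systems of subspaces we improve (2) by an order of magnitude.

**Theorem 4.** *Let $d\ge2$, and let $\mathcal F$ be a Bollobás system of $d$-tuples of subspaces of a finite-dimensional vector space over any field. Put $\nu_i=1+|\{k:2\le k\le d-1,\ a_{ik}>0\}|$. Then*
$$\sum_i\nu_i\binom{s_i+d-2}{d-2}^{-1}\binom{s_i}{a_i}^{-1}\le1.\tag{4}$$
*If $d\ge3$ and all $s_i\le s$, then*
$$w(\mathcal F)\le\frac1{d-1}\binom{s+d-2}{d-2}+\frac{d-2}{d-1}\binom{s+d-3}{d-3}.\tag{5}$$

Coordinate subspaces give systems of weight $G(s,d)$, so (5) has the correct order in $s$. For $d=3$ it reads $w(\mathcal F)\le s/2+1$, which is sharp for even $s$. I do not know whether Theorem 1 holds in full for subspaces.

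**Method.** We attach to each type $b$ a space spanned by products of resultants. For *every* $k$, this one space can be viewed as a graded piece of a module over an exterior algebra, in which multiplication moves a point from part $k+1$ to part $k$. A module version of the growth inequality of Huang and Wang then controls its dimension along every covering relation of $T(s,d)$.

## 2. Deducing Theorem 1 and Corollary 3

Taking partial sums identifies $T(s,d)$ with the poset of integer sequences $0\le t_1\le\dots\le t_{d-1}\le s$, ordered coordinatewise. This is the lattice of Young diagrams in a $(d-1)\times s$ box. Its rank function is $\sum t_k$, and its rank generating function is $\binom{s+d-1}{d-1}_z$. We use two classical results.

* **Stanley [9].** The middle rank of this lattice is an antichain of maximum size. This size is $G(s,d)$.
* **De Bruijn, Tengbergen and Kruyswijk [3].** The maximum size of an antichain in the product order $[d]^s$ is the largest coefficient of $(1+z+\dots+z^{d-1})^s$.

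To see (3), note that $(\gamma_d+o(1))s^{d-2}$ sequences in $\{0,\dots,s\}^{d-1}$ have sum $\lfloor s(d-1)/2\rfloor$, since the first $d-2$ entries determine the last. Only $O(s^{d-3})$ of them have a repeated entry. Sorting and dividing by $(d-1)!$ gives (3).

**Lemma 5.** *Let $d\ge1$ and $|a|=\sigma\le s$. Then*
$$\sum_{b\in T(s,d)}\beta(a,b)=\binom\sigma a^{-1},\qquad \frac1{|T(s,d)|}\sum_{b\in T(s,d)}\rho(a,b)=\binom{\sigma+d-1}{d-1}^{-1}\binom\sigma a^{-1}.$$

*Proof.* Expanding factorials gives
$$\rho(a,b)=\binom s\sigma^{-1}\binom\sigma a^{-1}\prod_{k=1}^d\binom{b_k}{a_k}.$$
Let $b_k=a_k+j$ with $j\ge0$. Then $\binom{b_k}{a_k}$ is the coefficient of $z^j$ in $(1-z)^{-a_k-1}$. Similarly $\frac{a_k}{b_k}\binom{b_k}{a_k}$, read as $1$ if $b_k=0$, is the coefficient of $z^j$ in $(1-z)^{-a_k}$. This includes the case $a_k=0$.

Apart from the common factor $\binom s\sigma^{-1}\binom\sigma a^{-1}$, the sums of $\beta(a,b)$ and of $\rho(a,b)$ are therefore
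$$[z^{s-\sigma}](1-z)^{-\sigma-1}=\binom s\sigma\quad\text{and}\quad[z^{s-\sigma}](1-z)^{-\sigma-d}=\binom{s+d-1}{\sigma+d-1}.$$
Since $|T(s,d)|=\binom{s+d-1}{d-1}$, both identities follow. ∎

From now on we identify a $d$-tuple of sets $A$ with the function on $A^1\cup\dots\cup A^d$ that takes the value $p$ on $A^p$. Thus $A\to B$ means that $A(x)<B(x)$ for some $x$ in both domains.

For an antichain $R$ of $T(s,d)$, let $\mathcal F_R$ consist of all functions $[s]\to[d]$ with type in $R$. This is a Bollobás system. Indeed, if $A\ne B$ and $A\not\to B$, then $A\ge B$ pointwise, so the type of $A$ is strictly below that of $B$. Clearly $w(\mathcal F_R)=|R|$.

*Proof of Theorem 1, assuming Theorem 2.* By Lemma 5 and Stanley's theorem,
$$w(\mathcal F)=\sum_b\beta(b)=\mathbb E|\mathcal R|\le G(s,d).$$
Equality holds for $\mathcal F_R$ when $R$ is the middle rank. ∎

*Proof of Corollary 3, assuming Theorem 2.* If all sizes equal $s$, there are $\beta(b)\binom sb$ members of type $b$. Hence
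$$\sum_i\lambda(a_i)=\mathbb E\sum_{b\in\mathcal R}\lambda(b)\binom sb.$$
This gives the upper bound, and the systems $\mathcal F_R$ attain it.

For the second claim, add new points to the members until each has size $s$, and take $\lambda=1$. We get $m\le|\mathcal F_R|$ for some $R$. A family of functions $[s]\to[d]$ is a Bollobás system exactly when it is an antichain in $[d]^s$, so [3] gives both the bound and its sharpness. ∎

## 3. A growth inequality for exterior modules

In this section $V$ is an $n$-dimensional space over an infinite field, and $E$ is a finite-dimensional space. We regard $\Lambda V\otimes E$ as a graded left $\Lambda V$-module, with $E$ in degree $0$. For a graded submodule $U$ and $t\in\mathbb Z$, put
$$\partial_tU=t\dim U_t-(n-t+1)\dim U_{t-1}.$$

The next lemma is a module version of the local growth inequality for ideals in [6]. The induction by projection and colon is taken from that paper.

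**Lemma 6.** *Let $N=\bigoplus_\alpha N_\alpha$ be a finite direct sum, where $N_\alpha$ is the $\Lambda V$-module $\Lambda(V/W_\alpha)$ for a subspace $W_\alpha$, graded so that its generator has degree $r_\alpha\ge0$. Put $n_\alpha=\dim V/W_\alpha$. If there is a surjective degree-preserving module homomorphism $\phi:U\to N$, then for all $t$,*
$$\partial_tU\ge\sum_\alpha r_\alpha\binom{n_\alpha}{t-r_\alpha}.$$

*Proof.* We use induction on $n$. Fix $t$.

First we remove the summands with $n_\alpha=0$. Such a summand is one-dimensional and lies in degree $r_\alpha$. If $r_\alpha\ne t$, it contributes nothing and we discard it. If $r_\alpha=t$, we discard it and replace $U$ by the kernel of $U\to N_\alpha$. This kernel maps onto the sum of the other summands, and both sides of the inequality decrease by $t$. So we may assume that all $n_\alpha\ge1$.

If $n=0$, no summands remain and $\partial_tU=0$. Otherwise choose a nonzero $v\in V$ outside all the $W_\alpha$. Let $\bar V=V/\langle v\rangle$, and let $\pi:\Lambda V\otimes E\to\Lambda\bar V\otimes E$ be the projection. On $\Lambda V\otimes E$, both the kernel and the image of multiplication by $v$ equal $\ker\pi$. Put
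$$U'=\{y\in\Lambda V\otimes E:vy\in U\},\qquad U^0=\pi(U),\qquad U^1=\pi(U').$$
Then $U^0\subseteq U^1$ are graded $\Lambda\bar V$-submodules. Multiplication by $v$ maps $U'$ onto $U\cap\ker\pi$ with kernel $\ker\pi$. Therefore $\dim U_j=\dim U^0_j+\dim U^1_{j-1}$ for all $j$. Substituting, we obtain
$$\partial_tU=\partial_tU^0+\partial_{t-1}U^1+\dim U^1_{t-1}-\dim U^0_{t-1}\ \ge\ \partial_tU^0+\partial_{t-1}U^1,\tag{6}$$
where $\partial$ is computed with $n-1$ in place of $n$ for $U^0$ and $U^1$.

Since $v\notin W_\alpha$ for all $\alpha$, the kernel of $v$ on $N$ is $vN$. The $\Lambda\bar V$-module $\bar N=N/vN$ has the form in the lemma, with parameters $r_\alpha$ and $n_\alpha-1$.

For $y\in U'$ we have $v\phi(vy)=0$. Hence $\phi(vy)=v\zeta$ for some $\zeta\in N$, which is unique modulo $vN$. As $vy$ depends only on $\pi y$, the rule $\pi y\mapsto\zeta+vN$ defines a degree-preserving linear map $U^1\to\bar N$. It is a module homomorphism, because for $v'\in V$,
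$$\phi(vv'y)=-v'\phi(vy)=vv'\zeta.$$
For $y\in U$ we may take $\zeta=\phi(y)$, so the restriction of this map to $U^0$ is already surjective.

The induction hypothesis therefore applies to both $U^0$ and $U^1$. By (6),
$$\partial_tU\ge\sum_\alpha r_\alpha\left[\binom{n_\alpha-1}{t-r_\alpha}+\binom{n_\alpha-1}{t-1-r_\alpha}\right]=\sum_\alpha r_\alpha\binom{n_\alpha}{t-r_\alpha}.\qquad∎$$

For a subspace $B$, let $\omega(B)$ be the wedge product of a basis of $B$, with $\omega(0)=1$. It is defined up to a nonzero scalar.

**Lemma 7.** *For each $\alpha$ in a finite set, let $B_\alpha,C_\alpha\subseteq V$ be subspaces of dimensions $r_\alpha,r'_\alpha$, and let $e_\alpha\in E$ and $\ell_\alpha\in E^*$. Define $g_\alpha\in\Lambda V\otimes E$ and $\phi_\alpha:\Lambda V\otimes E\to\Lambda V$ by*
$$g_\alpha=\omega(B_\alpha)\otimes e_\alpha,\qquad\phi_\alpha(\eta\otimes e)=\ell_\alpha(e)\,\eta\wedge\omega(C_\alpha).$$
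*Assume that $\phi_\alpha(g_{\alpha'})\ne0$ if and only if $\alpha=\alpha'$.*

*(a) Suppose that a graded submodule $U$ contains every $g_\alpha$, and that $\phi_\alpha(U)\subseteq\Lambda V\wedge\omega(B_\alpha)\wedge\omega(C_\alpha)$ for every $\alpha$. Then*
$$\partial_tU\ge\sum_\alpha r_\alpha\binom{n-r_\alpha-r'_\alpha}{t-r_\alpha}.$$

*(b) We have*
$$\sum_\alpha\binom{r_\alpha+r'_\alpha}{r_\alpha}^{-1}\le\operatorname{rank}\big(\ell_\alpha(e_{\alpha'})\big)_{\alpha,\alpha'}.$$

*Proof.* (a) Since $\phi_\alpha(g_\alpha)\ne0$, the sum $W_\alpha=B_\alpha+C_\alpha$ is direct. The module $\Lambda V\wedge\omega(W_\alpha)$ is isomorphic to $\Lambda(V/W_\alpha)$, and $\phi_\alpha(g_\alpha)$ generates it. Give this generator degree $r_\alpha$. Since $\phi_\alpha(g_{\alpha'})=0$ for $\alpha\ne\alpha'$, the homomorphism $(\phi_\alpha)_\alpha$ maps $U$ onto the direct sum of these modules. Apply Lemma 6.

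(b) Replace $E$ by the span of the $e_\alpha$, and then factor out the common kernel of the $\ell_\alpha$. Now $\dim E$ equals the stated rank. The submodule $U$ generated by the $g_\alpha$ satisfies the hypotheses of (a). Hence
$$\dim U_n-\dim U_0=\sum_{t=1}^n\frac{\partial_tU}{t\binom nt}\ge\sum_{\alpha:\,r_\alpha>0}\binom{r_\alpha+r'_\alpha}{r_\alpha}^{-1}.$$
The equality is a telescoping sum of the numbers $\dim U_t/\binom nt$. The inequality uses (a) and the first identity of Lemma 5 with $d=2$. Finally, $\dim U_n\le\dim E$, and $\dim U_0=|\{\alpha:r_\alpha=0\}|$ because the $g_\alpha$ are linearly independent. ∎

## 4. Products of resultants

For $k\in[d-1]$, define $\mu_k:[d]\to[d-1]$ by $\mu_k(p)=p$ for $p\le k$ and $\mu_k(p)=p-1$ for $p>k$. Then
$$\mu_k(p)<\mu_k(q)\iff p<q\ \text{ and }\ (p,q)\ne(k,k+1).\tag{7}$$
When $k$ is fixed, $P^*=\mu_k\circ P$ denotes the $(d-1)$-tuple obtained from $P$ by merging parts $k$ and $k+1$. We write $b^*$ for the merged type.

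Let $\mathcal X_b$ be the set of all tuples of type $b$ consisting of subsets of $\mathbb R$. For $P\in\mathcal X_b$, define $K_P:\mathcal X_b\to\mathbb R$ by
$$K_P(Y)=\prod_{p<q}\ \prod_{x\in P^p}\ \prod_{y\in Y^q}(y-x).$$
Thus $K_P(Y)=0$ if and only if $P\to Y$. Resultants were used for set pairs by Blokhuis [1]. Up to normalisation, $K$ is also the pairing of Yue [11] specialised to vectors on the moment curve.

Let $M_b$ be the span of all the functions $K_P$ with $P\in\mathcal X_b$. For fixed $q$, the factor of $K_P(Y)$ involving $Y^q$ is a symmetric polynomial in $b_q$ variables, of degree at most $b_1+\dots+b_{q-1}$ in each. Such polynomials form a space of dimension $\binom{b_1+\dots+b_q}{b_q}$. Therefore
$$\dim M_b\le\prod_q\binom{b_1+\dots+b_q}{b_q}=\binom{|b|}b.\tag{8}$$

Now fix $k\in[d-1]$, and put $n=b_k+b_{k+1}$ and $V=\mathbb R^n$. Let $v(x)=(1,x,\dots,x^{n-1})$. For a set $Z=\{x_1,\dots,x_t\}\subset\mathbb R$, put
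$$v(Z)=\frac{v(x_1)\wedge\dots\wedge v(x_t)}{\prod_{i<j}(x_j-x_i)},\qquad v(\emptyset)=1.$$
This does not depend on the ordering of $Z$. Identify $\Lambda^nV$ with $\mathbb R$ by the determinant. By Vandermonde's formula, the vectors $v(x)$ at any $n$ distinct points form a basis of $V$, and
$$v(Z)\wedge v(Z')=\prod_{x\in Z,\ y\in Z'}(y-x)\qquad\text{if }|Z|+|Z'|=n.\tag{9}$$

**Lemma 8.** *For $P\in\mathcal X_b$, put $y_P=v(P^k)\otimes K_{P^*}\in\Lambda^{b_k}V\otimes M_{b^*}$. Then for every $\mathcal P\subseteq\mathcal X_b$,*
$$\dim\operatorname{span}\{y_P:P\in\mathcal P\}=\dim\operatorname{span}\{K_P:P\in\mathcal P\}.$$
*In particular, the left side does not depend on $k$.*

*Proof.* View an element $\psi\in\Lambda^{b_k}V\otimes M_{b^*}$ as a function $\mathcal X_{b^*}\to\Lambda^{b_k}V$. Define a real function $\Phi\psi$ on $\mathcal X_b$ by
$$(\Phi\psi)(Y)=\psi(Y^*)\wedge v(Y^{k+1}).$$
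The map $\Phi$ is linear, and (7) and (9) give $\Phi y_P=K_P$. It remains to show that $\Phi$ is injective.

Suppose $\Phi\psi=0$, and let $H\in\mathcal X_{b^*}$. Splitting the $n$-set $H^k$ in all possible ways, we find that $\psi(H)\wedge v(Z)=0$ for every $b_{k+1}$-subset $Z$ of $H^k$. These $v(Z)$ form a basis of $\Lambda^{n-b_k}V$. The wedge pairing is nondegenerate, so $\psi(H)=0$. ∎

## 5. Proof of Theorem 2

We may assume that the ground set lies in $\mathbb R$. For each $i$, choose an $s$-element set $S_i\subset\mathbb R$ containing the domain of $A_i$. Put
$$\mathcal D_i=\{P:S_i\to[d]\ :\ P(x)\le A_i(x)\text{ for all }x\text{ in the domain of }A_i\},\qquad\mathcal D=\bigcup_i\mathcal D_i.$$
For $b\in T(s,d)$, define
$$u(b)=\binom sb^{-1}\dim\operatorname{span}\{K_P:P\in\mathcal D\cap\mathcal X_b\}.$$
By (8), $0\le u(b)\le1$. Let $\varepsilon_1,\dots,\varepsilon_d$ be the unit vectors of $\mathbb Z^d$.

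**Proposition 9.** *If $b\in T(s,d)$, $k<d$ and $b_k\ge1$, then*
$$u(b)-u(b-\varepsilon_k+\varepsilon_{k+1})\ \ge\ \sum_i\frac{a_{ik}}{b_k}\,\rho(a_i,b)\ \ge\ \beta(b).$$

*Proof.* The second inequality holds because $\rho(a_i,b)\neq0$ forces $a_{ip}\le b_p$ for all $p$. For the first, use the notation of Section 4 with this $k$, and put $c=b^*$.

**The module.** Let $U\subseteq\Lambda V\otimes M_c$ be the span of the homogeneous elements $y_P=v(P^k)\otimes K_{P^*}$, taken over all $P\in\mathcal D$ such that $P^*$ has type $c$.

We check that $U$ is a submodule. For such a $P$, the vectors $v(x)$ with $x\in P^k\cup P^{k+1}$ form a basis of $V$. If $x\in P^k$, then $v(x)y_P=0$. If $x\in P^{k+1}$, then $v(x)y_P$ is a multiple of $y_Q$, where $Q$ is obtained from $P$ by lowering the value at $x$ to $k$. We have $Q\in\mathcal D$ and $Q^*=P^*$, so $y_Q\in U$.

Write $t=b_k$ and $b'=b-\varepsilon_k+\varepsilon_{k+1}$. By Lemma 8, $\dim U_t=\binom sb u(b)$ and $\dim U_{t-1}=\binom s{b'}u(b')$. Since $(n-t+1)\binom s{b'}=t\binom sb$, we get
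$$\partial_tU=t\binom sb\big(u(b)-u(b')\big).\tag{10}$$

**The data for Lemma 7.** Let $\alpha=(i,H)$ range over the pairs in which $H:S_i\to[d-1]$ has type $c$ and extends $A_i^*$. Put
$$g_\alpha=v(A_i^k)\otimes K_H,\qquad\phi_\alpha(\eta\otimes h)=h(H)\,\eta\wedge v(A_i^{k+1}).$$
The disjoint sets $A_i^k$ and $A_i^{k+1}$ lie in the $n$-set $H^k$, so their points give linearly independent vectors. These data therefore have the form required in Lemma 7, with $r_\alpha=a_{ik}$ and $r'_\alpha=a_{i,k+1}$. Since $K_H(H)\ne0$, we have $\phi_\alpha(g_\alpha)\ne0$.

There is a unique $P:S_i\to[d]$ with $P^*=H$ and $P^k=A_i^k$. It extends $A_i$, so it lies in $\mathcal D_i$, and $g_\alpha=y_P\in U$.

Now let $P\in\mathcal D_j$ be any tuple such that $P^*$ has type $c$. Then
$$\phi_\alpha(y_P)=K_{P^*}(H)\ v(P^k)\wedge v(A_i^{k+1}).$$
There are three cases.

1. *$j\ne i$.* Since $A_j\to A_i$, some $x$ satisfies $P(x)\le A_j(x)<A_i(x)$. If $(P(x),A_i(x))=(k,k+1)$, the wedge product vanishes. Otherwise (7) gives $P^*(x)<H(x)$, so $K_{P^*}(H)=0$. In both cases $\phi_\alpha(y_P)=0$.
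2. *$j=i$ and $P^*\ne H$.* The functions $P^*$ and $H$ on $S_i$ are distinct and have the same sum. So $P^*(x)<H(x)$ for some $x$, and again $\phi_\alpha(y_P)=0$.
3. *$j=i$ and $P^*=H$.* For $x\in A_i^k$ we have $P(x)\in\{k,k+1\}$ and $P(x)\le k$. Thus $A_i^k\subseteq P^k$, and $\phi_\alpha(y_P)\in\Lambda V\wedge v(A_i^k)\wedge v(A_i^{k+1})$.

Cases 1 and 2 show that $\phi_\alpha(g_{\alpha'})=0$ for $\alpha'\ne\alpha$. The three cases together give the required inclusion for $\phi_\alpha(U)$.

**Conclusion.** Lemma 7(a) yields
$$\partial_tU\ge\sum_{(i,H)}a_{ik}\binom{n-a_{ik}-a_{i,k+1}}{t-a_{ik}}=\sum_ia_{ik}\binom{s-s_i}{b-a_i}.$$
For the equality, count the extensions $P:S_i\to[d]$ of $A_i$ of type $b$ according to $H=P^*$. Dividing by $t\binom sb$ and using (10) proves the proposition. ∎

We now finish the proof of Theorem 2. Suppose $b'\prec b$, and let $k$ be the first index at which they differ. Then $k<d$, $b_k>b'_k\ge0$, and $b'\preceq b-\varepsilon_k+\varepsilon_{k+1}$. Repeating this step leads from $b$ down to $b'$. Since $\beta\ge0$, Proposition 9 gives
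$$u(b')\le u(b)-\beta(b)\qquad\text{whenever }b'\prec b.\tag{11}$$

We also have $\beta(b)\le u(b)$ for every $b$. This follows from Proposition 9 unless $b=(0,\dots,0,s)$. For that type, $\beta(b)$ is the number of members that take no value other than $d$. There is at most one such member. If there is one, then $\mathcal D$ contains a tuple of type $b$, and $u(b)=1$.

Hence the intervals $J_b=(u(b)-\beta(b),\,u(b)]$ lie in $(0,1]$. By (11), distinct comparable types have disjoint intervals. Choose $\theta$ uniformly from $(0,1]$ and put
$$\mathcal R=\{b:\theta\in J_b\}.$$
This is an antichain, and $\Pr(b\in\mathcal R)=\beta(b)$. ∎

## 6. Proof of Theorem 4

Extending scalars preserves dimensions of sums and intersections, so we may assume that the field is infinite. Let $V$ be the ambient space and $n=\dim V$. For each $i$, choose a basis $R_i$ of a complement of $A_i^1\oplus\dots\oplus A_i^d$.

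For $k\in[d-1]$, call $(i,k)$ *admissible* if $k=1$ or $A_i^k\ne0$. For each $i$ there are $\nu_i$ admissible pairs. Write $A_i^{*k}$ for the $(d-1)$-tuple obtained by replacing parts $k$ and $k+1$ by their sum, and $a_i^{*k}$ for its type. Using all these mergers at once is a linear analogue of the delimiter argument in [11].

Fix $c\in T(n,d-1)$. Let $\Omega_k$ be the set of triples $\alpha=(i,k,\tau)$ such that $(i,k)$ is admissible, $\tau$ is a map $R_i\to[d-1]$, and the direct decomposition $H_\alpha$ of $V$ given by
$$H_\alpha^p=(A_i^{*k})^p\oplus\operatorname{span}\tau^{-1}(p)$$
has type $c$. Each admissible pair $(i,k)$ gives $\binom{n-s_i}{c-a_i^{*k}}$ triples.

We use Yue's pairing [11] for these decompositions. For $2\le q\le d-1$, choose a space $V_q$ of dimension $c_1+\dots+c_q$ and a linear map $\pi_q:V\to V_q$ that is bijective on every $H_\alpha^1\oplus\dots\oplus H_\alpha^q$. Such a map exists because we need only avoid the zeros of finitely many nonzero polynomials. Extend $\pi_q$ to the exterior algebra, and identify the top exterior power of $V_q$ with the field. Put
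$$E=\bigotimes_{q=2}^{d-1}\Lambda^{c_1+\dots+c_{q-1}}V_q,\qquad e_\alpha=\bigotimes_q\pi_q\,\omega(H_\alpha^1\oplus\dots\oplus H_\alpha^{q-1}),$$
$$\ell_\alpha\Big(\bigotimes_q\eta_q\Big)=\prod_q\big(\eta_q\wedge\pi_q\,\omega(H_\alpha^q)\big).$$
For $d=2$, $E$ is the field and the empty products are $1$. We have $\dim E=\binom nc$ and $\ell_\alpha(e_\alpha)\ne0$. Also $\ell_\alpha(e_{\alpha'})=0$ whenever $H_{\alpha'}\to H_\alpha$.

**Different mergers.** Let $\alpha'=(j,k,\tau')\in\Omega_k$ and $\alpha=(i,l,\tau)\in\Omega_l$ with $k<l$. We claim that $H_{\alpha'}\to H_\alpha$.

If $i\ne j$, choose $p<q$ with $A_j^p\cap A_i^q\ne0$. Then $\mu_k(p)\le p\le q-1\le\mu_l(q)$. Equality throughout would give $l\le p\le k$, so $\mu_k(p)<\mu_l(q)$, as required. If $i=j$, then $A_i^l\ne0$ by admissibility, and $A_i^l\subseteq H_{\alpha'}^{l-1}\cap H_\alpha^l$. This proves the claim.

The matrix $(\ell_\alpha(e_{\alpha'}))$, indexed by $\Omega_1\cup\dots\cup\Omega_{d-1}$, is therefore block triangular. Its rank is at most $\dim E$, so the ranks of its diagonal blocks sum to at most $\binom nc$.

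**The same merger.** For $\alpha=(i,k,\tau)\in\Omega_k$, put $B_\alpha=A_i^k$ and $C_\alpha=A_i^{k+1}$. We check the hypothesis of Lemma 7 on $\Omega_k$. Clearly $\phi_\alpha(g_\alpha)\ne0$. Let $\alpha'=(j,k,\tau')\ne\alpha$.

If $j\ne i$, then $A_j\to A_i$ and (7) give $B_{\alpha'}\cap C_\alpha\ne0$ or $H_{\alpha'}\to H_\alpha$. If $j=i$, then $\tau'$ and $\tau$ are distinct functions with the same sum, so $H_{\alpha'}\to H_\alpha$. In every case $\phi_\alpha(g_{\alpha'})=0$.

Apply Lemma 7(b) to each diagonal block, add the results, and divide by $\binom nc$. This gives
$$\sum_{(i,k)\text{ admissible}}\binom{a_{ik}+a_{i,k+1}}{a_{ik}}^{-1}\rho(a_i^{*k},c)\le1.$$
Now average over $c\in T(n,d-1)$, using the second identity of Lemma 5. Since $\binom{a_{ik}+a_{i,k+1}}{a_{ik}}\binom{s_i}{a_i^{*k}}=\binom{s_i}{a_i}$, we obtain (4).

Finally, let $d\ge3$ and $s_i\le s$ for all $i$. For $2\le k\le d-1$, the members with $A_i^k=0$ form a Bollobás system of $(d-1)$-tuples once part $k$ is deleted. By (4) for $d-1$, this system has weight at most $\binom{s+d-3}{d-3}$. Using (4) for $d$ as well,
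$$(d-1)\,w(\mathcal F)=\sum_i\nu_i\binom{s_i}{a_i}^{-1}+\sum_{k=2}^{d-1}\ \sum_{i:\,a_{ik}=0}\binom{s_i}{a_i}^{-1}\le\binom{s+d-2}{d-2}+(d-2)\binom{s+d-3}{d-3}.$$
This is (5). ∎
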